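\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[Invariant factors of character tables]{Invariant factors of restricted character tables of symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 20C30; Secondary 05E05, 05A17, 15A21}
\keywords{Character tables, symmetric groups, Smith normal form, Cartan matrices, Witt vectors, $k$-Schur functions.}

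\begin{abstract}
Bessenrodt and Olsson computed the determinants of the upper principal submatrices of the character table of $S_n$ and of the associated Cartan matrices. We extend their formulae to all sets of classes which are closed under splitting a cycle into equal cycles. When such sets are defined by bounds on the numbers of cycles of each length, we determine the Smith normal form of the restricted table. This covers the $k$-bounded classes and the $\ell$-regular classes for every $\ell$, answering a question of Bessenrodt, Olsson and Stanley. We also find the Cartan invariants for every divisor-closed set of cycle lengths, and the $p$-parts of the invariant factors of an arbitrary upper principal submatrix for all primes with $p^3>n$. Finally, we prove the Smith normal forms that Bessenrodt and Olsson observed for $k$-Schur functions.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

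Restricting the characters of $S_n$ to a set of conjugacy classes produces two square integer matrices: the table of values of a basis for the restrictions, and a Cartan matrix. In several natural cases their determinants are given by product formulae. The aim of this paper is to find the invariant factors behind these formulae.

For a partition $\mu$ with $m_i(\mu)$ parts equal to $i$, put $a_\mu=\prod_i i^{m_i(\mu)}$ and $b_\mu=\prod_i m_i(\mu)!$. Bessenrodt and Olsson \cite{BO} cut the lexicographically ordered character table at a partition $\al$. They proved that the upper block $X_{(\al)}$, indexed by the partitions $\mu<\al$, comes from a basic set and has determinant $\prod_{\mu<\al}a_\mu$, and that its Cartan matrix $C_{(\al)}$ has determinant $\prod_{\mu<\al}b_\mu/a_\mu$. They found the Smith normal form of the complementary block. For $X_{(\al)}$ they pointed out that the numbers $a_\mu$ do not give the answer \cite[Remarks 3.4]{BO}.

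The situation is similar for the $\ell$-regular classes, those without a cycle of length divisible by $\ell$. The determinant of the regular character table is due to Olsson \cite{O}. Bessenrodt, Olsson and Stanley \cite[Theorem 12]{BOS} found its Smith normal form for prime $\ell$, and they asked what happens for general $\ell$. The regular Cartan invariants were conjectured by K\"ulshammer, Olsson and Robinson \cite{KOR} and established by Evseev \cite{E}, after work of Bessenrodt and Hill \cite{BH}. The invertibility of some other submatrices was recently shown by Luo and Yu \cite{LY}.

Our main result, Theorem~\ref{thm:main}, gives the Smith normal form for sets of classes defined by upper bounds on the multiplicities $m_i(\mu)$. Its simplest case is the following. Let $S\subseteq\N$ contain all divisors of its elements. Then the character table restricted to the classes with all cycle lengths in $S$ is equivalent over $\Z$ to the diagonal matrix with entries
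\begin{equation}\label{eq:thetaS}
\theta_S(\mu)=\prod_{p\text{ prime}}\ \prod_{\substack{i,j\ge1\\ ip^j\in S}}p^{\fl{m_i(\mu)/p^j}},
\end{equation}
where $\mu$ runs through these classes. Thus one writes $b_\mu$ by Legendre's formula and keeps only the factors with $ip^j\in S$. The general theorem includes $X_{(\al)}$ for all $\al=(k^a,1^{n-ka})$.

For arbitrary $\al$ we determine the $p$-part of the Smith normal form of $X_{(\al)}$, unless $\al$ has a part $k\ge p^3$ which is divisible by $p^2$. We have not been able to remove this exception in general.

\medskip

The paper is arranged as follows. Section~\ref{sec:lattices} translates the problems into questions on lattices of symmetric functions and extends the determinant formulae of \cite{BO}. In Section~\ref{sec:arithmetic} we fix a prime and construct bases adapted to a pair of such lattices. They give the main theorem in Section~\ref{sec:smith}, where we also derive the Cartan invariants for all divisor-closed sets $S$ from Evseev's theorem. Section~\ref{sec:lex} treats arbitrary $\al$. The regular and singular tables are the subject of Section~\ref{sec:regular}, and in Section~\ref{sec:kSchur} we prove the observations on $k$-Schur functions left open in \cite{BO}.

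\section{Lattices and determinants for complementary sets of classes}\label{sec:lattices}

Let $P(n)$ be the set of partitions of $n$, ordered lexicographically with $(1^n)$ smallest. Put $z_\mu=a_\mu b_\mu$, and for $I\subseteq P(n)$ let $a_I,b_I,z_I$ be the products of $a_\mu,b_\mu,z_\mu$ over $\mu\in I$. We write $\S(A)$ for the Smith normal form of a matrix $A$, and $\S(c_\mu;\mu\in I)$ for that of the diagonal matrix with entries $c_\mu$.

Let $\Lambda=\bigoplus_n\Lambda_n$ be the ring of symmetric functions over $\Z$; see \cite{M}. As $p$ will denote a prime, we write $w_i$ for the power sums. For any sequence $f_1,f_2,\dots$ in $\Lambda$ we put $f_\mu=f_{\mu_1}f_{\mu_2}\cdots$. We identify $\Lambda_n$ with the group of virtual characters of $S_n$, so that the Schur function $s_\la$ is $\chi^\la$. Then $f(\mu)=\langle f,w_\mu\rangle$ and $\langle w_\la,w_\mu\rangle=\delta_{\la\mu}z_\mu$.

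Given $I\subseteq P(n)$, choose a $\Z$-basis $(\psi_i)$ for the restrictions to $I$ of the virtual characters, and write $\chi^\la|_I=\sum_i d_{\la i}\psi_i$. With $D=(d_{\la i})$ we set
$$X_I=(\psi_i(\mu))_{i,\,\mu\in I},\qquad C_I=D^tD.$$
The Smith normal forms of these square matrices do not depend on the basis. If $I$ has a basic set of irreducible characters, we may take for $X_I$ a submatrix of the character table. In particular, by \cite[Theorem 3.3]{BO} we may take $X_I=X_{(\al)}$ and $C_I=C_{(\al)}$ for $I=\{\mu\mid\mu<\al\}$.

The two lattices to be compared are
$$\Pi_I=\sum_{\mu\in I}\Z w_\mu\quad\subseteq\quad L_I=\Lambda_n\cap\Q\Pi_I .$$
Thus $L_I$ consists of the virtual characters which vanish outside $I$.

\begin{lemma}\label{lem:lattice}
The matrix $X_I$ expresses the $w_\mu$, $\mu\in I$, in a basis of $L_I$, and $C_I$ is the Gram matrix of this basis. If $J=P(n)\setminus I$, then $C_I$ and $C_J$ have isomorphic cokernels.
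\end{lemma}

\begin{proof}
Put $\varphi_i=\sum_\la d_{\la i}s_\la$. For $\mu\in I$ we have $w_\mu=\sum_\la\chi^\la(\mu)s_\la=\sum_i\psi_i(\mu)\varphi_i$, so the $\varphi_i$ form a basis of $\Q\Pi_I$. Each $\psi_i$ is an integral combination of the $\chi^\la|_I$, so $D$ has an integral left inverse. Hence the $\varphi_i$ span a direct summand of $\Lambda_n$, which must be $L_I$. Their Gram matrix is $D^tD$.

Since $\Lambda_n$ is unimodular, the orthogonal projection to $\Q\Pi_I$ maps it onto the dual lattice of $L_I$, with kernel $L_J$. So the cokernel of $C_I$ is $\Lambda_n/(L_I\oplus L_J)$, which is symmetric in $I$ and $J$.
\end{proof}

The next argument is used for permutation characters in \cite[Corollary 11]{BOS}.

\begin{lemma}\label{lem:div}
If $f_i\in\Lambda_i$ for all $i\geq 1$, then all values of $f_\la$ are divisible by $b_\la$.
\end{lemma}

\begin{proof}
By the formula for induced characters, $f_\la(\mu)=\sum\prod_a f_{\la_a}(B_a)$. The sum runs over the ordered set partitions $(B_1,B_2,\dots)$ of the cycles of a permutation of type $\mu$ in which $B_a$ has total length $\la_a$. The group of order $b_\la$ which permutes the positions of equal parts of $\la$ acts freely on these set partitions and preserves the summands.
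\end{proof}

To \emph{split} a part $de$ means to replace it by $e$ parts $d$. We call $I$ \emph{closed} if it is stable under splitting. Examples are the sets $\{\mu\mid\mu<\al\}$, all lower ideals for the dominance order, and the set of $\ell$-regular classes.

We use the Witt coordinates $x_i\in\Lambda_i$, defined by $\prod_i(1-x_it^i)^{-1}=\sum_ih_it^i$ (see \cite{H}). They satisfy
$$\Z[x_1,\dots,x_k]=\Z[h_1,\dots,h_k],\qquad w_k=\sum_{d\mid k}d\,x_d^{k/d}.$$
By induction, $x_\mu-w_\mu/a_\mu$ is a rational combination of those $w_\la$ for which $\la<\mu$ arises from $\mu$ by repeated splitting.

\begin{theorem}\label{thm:closed}
Let $I\subseteq P(n)$ be closed, with complement $J$. Then the $x_\mu$, $\mu\in I$, form a basis of $L_I$, and
$$|\det X_I|=a_I,\qquad \S(X_J)=\S(b_\mu;\mu\in J),\qquad \det C_I=\det C_J=\frac{b_I}{a_I}.$$
\end{theorem}

\begin{proof}
The $x_\mu$, $\mu\in I$, lie in $L_I$, belong to a basis of $\Lambda_n$, and their number is the rank of $L_I$. So they form a basis. In this basis the matrix of the $w_\mu$ is triangular with diagonal entries $a_\mu$. Lemma~\ref{lem:lattice} gives $|\det X_I|=a_I$ and $\det C_J=\det C_I=z_I/a_I^2$.

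The $x_\mu$ with $\mu\in I$ vanish on $J$, so we may take $X_J=(x_\la(\mu))_{\la,\mu\in J}$. This matrix is triangular with diagonal entries $z_\la/a_\la=b_\la$. By Lemma~\ref{lem:div} it is the product of the diagonal matrix of the $b_\la$ and an integral unitriangular matrix.
\end{proof}

\begin{rem}
A combinatorial proof of $a_I\mid b_I$ for $I=\{\mu\mid\mu<\al\}$ is requested in \cite[Section 3]{BO}. Here is one for every closed $I$. Let $\nu_p$ be the $p$-adic valuation, and consider quadruples $(\mu,i,j,t)$ with $\mu\in I$ and $i,j,t\ge1$. Then $\nu_p(a_I)$ counts those with $m_{ip^j}(\mu)\ge t$, and $\nu_p(b_I)$ counts those with $m_i(\mu)\ge tp^j$. Replacing $t$ parts $ip^j$ by $tp^j$ parts $i$ injects the first set into the second.
\end{rem}

\section{The arithmetic of power sums at a prime}\label{sec:arithmetic}

Fix a prime $p$ and let $R=\Z_{(p)}$; a subscript $R$ indicates extension of scalars. The \emph{$p$-exponents} of a matrix are the $p$-adic valuations of its invariant factors. If $(f_i)$ is a basis of $L_{I,R}$ and $(p^{\eps_i}f_i)$ is a basis of $\Pi_{I,R}$, then the $\eps_i$ are the $p$-exponents of $X_I$. We shall construct such bases.

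Let $\phi$ be the endomorphism of $\Lambda$ which raises each variable to its $p$-th power. Then $\phi(w_i)=w_{ip}$, and $\phi(f)\equiv f^p$ modulo $p\Lambda$. Following Joyal's approach to Witt vectors \cite{J}, define elements $g_{i,j}\in\Lambda_{ip^j}$ by
$$g_{i,0}=w_i,\qquad g_{i,j+1}=\bigl(\phi(g_{i,j})-g_{i,j}^p\bigr)/p .$$
By induction $\phi(g_{i,j})=g_{ip,j}$, and so
\begin{equation}\label{eq:g}
g_{ip,j}=g_{i,j}^p+p\,g_{i,j+1}.
\end{equation}
Put $e_j=(p^j-1)/(p-1)$ and $\tilde g_{i,j}=p^{e_j}g_{i,j}$. As $e_{j+1}=pe_j+1$, equation \eqref{eq:g} becomes
$$\tilde g_{i,j+1}=p^{(p-1)e_j}\,\tilde g_{ip,j}-\tilde g_{i,j}^{\,p}.$$
Induction on $j$ now gives two facts.
\begin{itemize}
\item[(G1)] The element $g_{i,j}-p^{-j}w_{ip^j}$ lies in $\Q[w_i,w_{ip},\dots,w_{ip^{j-1}}]$. It involves only those $w_\la$ for which $\la$ arises from $(ip^j)$ by repeated splitting.
\item[(G2)] The element $\tilde g_{i,j}$ lies in $\Z[w_i,w_{ip},\dots,w_{ip^j}]$, and it contains $w_i^{p^j}$ with coefficient $\pm1$.
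\end{itemize}
For $k=dp^j$ with $p\nmid d$, put $y_k=g_{d,j}$.

\begin{lemma}\label{lem:y}
If $I$ is closed, then the $y_\mu$, $\mu\in I$, form a basis of $L_{I,R}$. In particular, $\Lambda_R$ is the polynomial ring $R[y_1,y_2,\dots]$.
\end{lemma}

\begin{proof}
By (G1) these elements lie in $L_I$. Their matrix in the basis $(x_\mu)$ is triangular, and its diagonal entries $a_\mu p^{-\nu_p(a_\mu)}$ are units of $R$.
\end{proof}

Now fix $d$ prime to $p$ and $r\ge0$, and consider the rings
$$B=R[w_d,w_{dp},\dots,w_{dp^r}]\quad\subseteq\quad A=R[y_d,y_{dp},\dots,y_{dp^r}].$$
By (G1) and Lemma~\ref{lem:y} we have $A=\Lambda_R\cap\Q B$. So $A$ contains $g(i,j):=g_{dp^i,j}$ whenever $i+j\le r$. We single out the elements
$$v_j=g(r-j,j),\qquad \tilde v_j=p^{e_j}v_j\qquad(0\le j\le r),$$
which all have degree $dp^r$. A \emph{reduced monomial} is a product
$$G=\prod_{i+j<r}g(i,j)^{\beta_{ij}},\qquad 0\le\beta_{ij}<p.$$
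We write $\tilde G$ for the same product of the $\tilde g(i,j)=p^{e_j}g(i,j)$. For $N=(N_0,\dots,N_r)\in\N_0^{r+1}$ put $v^N=\prod_jv_j^{N_j}$.

\begin{lemma}\label{lem:free}
The elements $Gv^N$ form a basis of $A$, and the elements $\tilde G\tilde v^N$ form a basis of $B$.
\end{lemma}

\begin{proof}
By \eqref{eq:g} we have $g(i,j)\equiv y_{dp^j}^{p^i}$ modulo $pA$. By the uniqueness of base $p$ expansions, the $Gv^N$ reduce to the monomials in the $y_{dp^j}$, each occurring once. Now apply Nakayama's lemma in each degree.

Order the monomials of $B$ lexicographically with $w_d>w_{dp}>\cdots$. By (G2), the leading term of $\tilde G\tilde v^N$ is $\pm\prod_iw_{dp^i}^{M_i}$, where
\begin{equation}\label{eq:M}
M_i=\sum_{j<r-i}\beta_{ij}p^j+N_{r-i}\,p^{r-i}.
\end{equation}
As $(G,N)\mapsto(M_0,\dots,M_r)$ is a bijection onto $\N_0^{r+1}$, the second claim follows.
\end{proof}

In the notation of \eqref{eq:M}, we have $N_j=\fl{M_{r-j}/p^j}$. Since $e_j=1+p+\dots+p^{j-1}$, we also have
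\begin{equation}\label{eq:weight}
\tilde G\tilde v^N=p^{\omega(M)}Gv^N,\qquad\text{where }\ \omega(M)=\sum_{i=0}^r\sum_{j=1}^{r-i}\fl{M_i/p^j}.
\end{equation}

Next we bound the number of parts $dp^r$. For $c\in\N\cup\{\infty\}$, let $A_c\subseteq A$ and $B_c\subseteq B$ consist of the elements of degree at most $c$ in $w_{dp^r}$. By (G1), $A_c$ is spanned by the monomials in the $y_{dp^j}$ of degree at most $c$ in $y_{dp^r}$.

\begin{prop}\label{prop:adapted}
For $M\in\N_0^{r+1}$ with $M_r\le c$, put $N_j=\fl{M_{r-j}/p^j}$ and
$$t_0=N_0,\qquad t_j=\min(N_j,\,c-t_{j-1})\quad(1\le j\le r),$$
and let $\eps(M)=\omega(M)-\sum_j(N_j-t_j)$. There are homogeneous elements $f_M$ of degree $d\sum_iM_ip^i$ which form a basis of $A_c$, such that the $p^{\eps(M)}f_M$ form a basis of $B_c$.
\end{prop}

\begin{proof}
We order the monomials in the $v_j$ lexicographically with $v_r>\dots>v_0$, and likewise those in the $\tilde v_j$. We use two kinds of building blocks.

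First, for $1\le j\le r$ put $u_j=v_{j-1}-pv_j$. By \eqref{eq:g} we have $u_j=g(r-j,j-1)^p$, so $u_j$ does not involve $w_{dp^r}$. Clearly $u_j\equiv v_{j-1}$ modulo $p$. On the other hand,
$$p^{e_j-1}u_j=p^{(p-1)e_{j-1}}\tilde v_{j-1}-\tilde v_j$$
lies in $R[\tilde v]$ and has leading term $-\tilde v_j$.

Second, let $K=(k_1,\dots,k_l)$ be a sequence in $\{0,\dots,r\}$ with $k_{a+1}\ge k_a+2$. Consider the Hankel minor
$$H_K=\det\bigl(v_{k_a-a+b}\bigr)_{1\le a,b\le l}.$$
The numbers $k_a-a$ increase strictly. Hence all indices lie between $k_1$ and $k_l$, and the leading term of $H_K$ is the diagonal term $\prod_av_{k_a}$. The sequence $(e_j)$ is convex, so removing an inversion from a permutation $\sigma$ does not decrease $\sum_ae_{k_a-a+\sigma(a)}$. This sum is therefore largest for $\sigma=\mathrm{id}$. It follows that $p^{\sum_ae_{k_a}}H_K$ lies in $R[\tilde v]$, with leading term $\prod_a\tilde v_{k_a}$. Finally, subtract $p$ times column $b+1$ from column $b$, for $b=1,\dots,l-1$ in turn. All entries outside the last column become elements $u_j$. So $H_K$ has degree at most $1$ in $w_{dp^r}$.

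Now let $M$ correspond to $(G,N)$ under \eqref{eq:M}, so that $N_0=M_r\le c$. Form the list $j_1\le j_2\le\cdots$ containing $t_j$ copies of each $j$. Suppose $c$ is finite. Two consecutive values occur at most $c$ times in total, so $j_{a+c}\ge j_a+2$. Sorting the entries by the residue of $a$ modulo $c$ thus divides the list into at most $c$ sequences $K$ as above. If $c=\infty$, we divide it into sequences of length one. Put
$$F_N=\prod_KH_K\cdot\prod_{j=1}^ru_j^{N_j-t_j},\qquad f_M=G\,F_N .$$
Then $f_M$ lies in $A_c$ and has the stated degree.

The element $p^{\sum e_jN_j-\sum(N_j-t_j)}F_N$ lies in $R[\tilde v]$ and has leading term $\pm\tilde v^N$. By Lemma~\ref{lem:free} and \eqref{eq:weight}, the $p^{\eps(M)}f_M$ lie in $B_c$ and are linearly independent modulo $pB$.

The reduction of $F_N$ in $\mathbb F_p[v]$ has leading term $v^{N'}$, where
$$N'_r=t_r,\qquad N'_j=t_j+N_{j+1}-t_{j+1}\quad(j<r).$$
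We claim that $t_j=\min(N'_j,\,c-t_{j+1})$ for $j<r$. If $N_{j+1}=t_{j+1}$, then $N'_j=t_j\le c-t_{j+1}$. If $N_{j+1}>t_{j+1}$, then $c-t_{j+1}=t_j<N'_j$. This proves the claim. So $N'$ determines $t_r,\dots,t_0$ in turn, and hence it determines $N$. By Lemma~\ref{lem:free}, the $f_M$ are linearly independent modulo $pA$.

In each degree, the number of indices $M$ is the common rank of $A_c$ and $B_c$. By Nakayama's lemma both families are bases.
\end{proof}

\begin{rem}
Products of Hankel minors with these leading terms are the basis of Conca's straightening law \cite{C}. The condition $t_{j-1}+t_j\le c$ is that of Gordon's identities \cite{G}, and the passage from $N$ to $N'$ is modelled on the box and ball system with a carrier \cite{TM}.
\end{rem}

\section{Smith normal forms for restricted tables and Cartan matrices}\label{sec:smith}

For a function $c\colon\N\to\N_0\cup\{\infty\}$ let
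$$P(n,c)=\{\mu\in P(n)\mid m_k(\mu)\le c(k)\text{ for all }k\}.$$
We call $c$ \emph{admissible} if $c(k)>0$ implies $c(d)=\infty$ for every proper divisor $d$ of $k$. This holds if and only if all the sets $P(n,c)$ are closed; for the necessity, split the part $k$ of $(k,d^{c(d)})$.

Let $\mu\in P(n,c)$, let $k\in\N$, and let $p$ be a prime. Define
$$t_0=m_k(\mu),\qquad t_j=\min\Bigl(\bigl\lfloor m_{k/p^j}(\mu)/p^j\bigr\rfloor,\ c(k)-t_{j-1}\Bigr)\quad(1\le j\le\nu_p(k)),$$
and put
$$\tau_{p,k}(\mu)=t_1+\dots+t_{\nu_p(k)},\qquad \theta_c(\mu)=\prod_p\prod_kp^{\tau_{p,k}(\mu)}.$$
Note that $\tau_{p,k}(\mu)=0$ if $k>n$ or $c(k)=0$.

\begin{theorem}\label{thm:main}
For every admissible $c$ and every $n$ we have
$$\S(X_{P(n,c)})=\S\bigl(\theta_c(\mu);\,\mu\in P(n,c)\bigr).$$
\end{theorem}

\begin{proof}
Let $I=P(n,c)$. It suffices to compare the $p$-exponents for each prime $p$, and we may assume $c(k)=0$ for $k>n$. For each $d$ prime to $p$ with $c(d)>0$, let $r$ be maximal with $c(dp^r)>0$. Then $c(dp^i)=\infty$ for $i<r$. Form the modules $A_{c(dp^r)}$ and $B_{c(dp^r)}$ of Section~\ref{sec:arithmetic} for this pair $(d,r)$. By Lemma~\ref{lem:y}, $L_{I,R}$ is the degree $n$ part of the tensor product over $d$ of the former modules. Similarly, $\Pi_{I,R}$ is the degree $n$ part of the tensor product of the latter.

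Multiplying the bases of Proposition~\ref{prop:adapted}, we obtain one $p$-exponent of $X_I$ for each $\mu\in I$. It is the sum over $d$ of the numbers $\eps(M)$ with $M_i=m_{dp^i}(\mu)$. By \eqref{eq:weight},
$$\eps(M)=\sum_{h<r}\sum_{j=1}^h\fl{M_{h-j}/p^j}+\sum_{j=1}^rt_j=\sum_{h\le r}\tau_{p,dp^h}(\mu).$$
Hence this exponent is $\nu_p(\theta_c(\mu))$.
\end{proof}

Call $S\subseteq\N$ \emph{divisor-closed} if it contains all divisors of its elements, and let $P(n,S)$ be the set of partitions of $n$ with all parts in $S$. Two choices of $c$ give the following.

\begin{cor}\label{cor:main}
\begin{enumerate}
\item If $S$ is divisor-closed, then with $\theta_S$ as in \eqref{eq:thetaS},
$$\S(X_{P(n,S)})=\S(\theta_S(\mu);\,\mu\in P(n,S)).$$
\item If $\al=(k^a,1^{n-ka})$ with $k\ge2$ and $a\ge1$, then
$$\S(X_{(\al)})=\S(\theta_c(\mu);\,\mu<\al),$$
where $c(i)=\infty$ for $i<k$, $c(k)=a-1$, and $c(i)=0$ for $i>k$.
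\end{enumerate}
\end{cor}

\begin{example}\label{ex:44}
Let $n=8$ and $\al=(4,4)$. The $14$ partitions $\mu<\al$ give the $2$-exponents $0,0,0,1,1,1,1,1,2,3,3,3,4,5$. The $3$-exponents are the numbers $\fl{m_1(\mu)/3}$. So the invariant factors of $X_{(\al)}$ are
$$1,\ 1,\ 1,\ 2,\ 2,\ 2,\ 2,\ 2,\ 12,\ 24,\ 24,\ 24,\ 144,\ 288.$$
\end{example}

We turn to the Cartan matrices. Let $S$ be divisor-closed. Given a prime $p$ and $i=dp^h\in S$ with $p\nmid d$, let $r$ be minimal with $dp^r\notin S$, and set
$$\gamma_{p,i}(m)=(r-h)\fl{m/p^r}+\nu_p\bigl(\fl{m/p^r}!\bigr).$$
If there is no such $r$, set $\gamma_{p,i}(m)=0$. For $\mu\in P(n,S)$ put
$$\kappa_S(\mu)=\prod_p\prod_{i\in S}p^{\gamma_{p,i}(m_i(\mu))}.$$
The special case $S=\{i\mid p^r\nmid i\}$ of the next theorem is Evseev's result \cite[Corollary 1.3]{E} for $\ell=p^r$, and we use it in the proof. A reduction to partitions into powers of $p$ also occurs in his work.

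\begin{theorem}\label{thm:cartan}
For every divisor-closed set $S$ and every $n$ we have
$$\S(C_{P(n,S)})=\S\bigl(\kappa_S(\mu);\,\mu\in P(n,S)\bigr).$$
\end{theorem}

\begin{proof}
Fix $p$. For $p\nmid d$ and $r\ge1$ let $A_{d,r}=R[y_d,y_{dp},\dots,y_{dp^{r-1}}]$. Let $\Gamma_{d,r}(q)=\sum_nq^n\sum_\eps T^\eps$, where $\eps$ runs through the $p$-exponents of the Gram matrix of the degree $n$ part of $A_{d,r}$.

Replacing $S$ by $S\cap\{1,\dots,n\}$ changes neither side of the assertion. So we may assume that for each $d\in S$ prime to $p$ there is a least $r(d)$ with $dp^{r(d)}\notin S$. By Lemma~\ref{lem:y}, the sum of the lattices $L_{P(n,S),R}$ over all $n$ is the tensor product of the $A_{d,r(d)}$. These rings involve disjoint sets of power sums, so the scalar product is the tensor product of their scalar products. By Lemma~\ref{lem:lattice}, the generating function for the $p$-exponents of the matrices $C_{P(n,S)}$ is therefore
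\begin{equation}\label{eq:product}
\prod_{d\in S,\ p\nmid d}\Gamma_{d,r(d)}(q).
\end{equation}

We claim that $\Gamma_{d,r}(q)=\Gamma_{1,r}(q^d)$. The substitution $\iota\colon w_{p^h}\mapsto w_{dp^h}$ maps $A_{1,r}$ isomorphically onto $A_{d,r}$. It satisfies $\langle\iota f,\iota f'\rangle=\langle\sigma f,f'\rangle$, where $\sigma$ is the ring endomorphism $w_i\mapsto d\,w_i$. Now $\sigma$ repeats each variable $d$ times, so it preserves $\Lambda$ and hence $A_{1,r}=\Lambda_R\cap\Q A_{1,r}$. Its determinant in each degree is a power of $d$, which is a unit of $R$. The claim follows.

It remains to show that $\Gamma_{1,r}$ equals
$$\Gamma'_r(q)=\prod_{h=0}^{r-1}\ \sum_{m\ge0}q^{mp^h}\,T^{(r-h)\fl{m/p^r}+\nu_p(\fl{m/p^r}!)}.$$
Formula \eqref{eq:product} also holds for $S=\{i\mid p^r\nmid i\}$, with $r(d)=r$ for all $d$. For this set Evseev's theorem says that
$$\prod_{p\nmid d}\Gamma_{1,r}(q^d)=\prod_{p\nmid d}\Gamma'_r(q^d).$$
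Both $\Gamma_{1,r}$ and $\Gamma'_r$ have constant term $1$. If they first differed in degree $n$, then so would the two products. Hence they are equal, and \eqref{eq:product} gives the theorem.
\end{proof}

\begin{example}
For $n=5$ and $S=\{1,2\}$, the partitions $(1^5)$, $(2,1^3)$, $(2^2,1)$ have $\theta_S=4,2,1$ and $\kappa_S=60,3,1$. These are the invariant factors of the two $3\times3$ matrices $A_{(3)}$ and $C_{(3)}$ in \cite[Example 2.6]{BO}, whose determinants are $8$ and $180$.
\end{example}

\section{Submatrices for an arbitrary partition}\label{sec:lex}

Fix a prime $p$. We first remove from $\al$ any largest parts which are not divisible by $p^2$.

\begin{lemma}\label{lem:peel}
Let $k=\al_1$ and $a=m_k(\al)$, and let $\beta$ consist of the other parts of $\al$. Put $I_j=P(n-jk,\{1,\dots,k-1\})$ for $0\le j<a$, and $I_a=\{\la\in P(n-ak)\mid\la<\beta\}$.
\begin{enumerate}
\item If $p^2\nmid k$, the $p$-exponents of $X_{(\al)}$ are those of the $X_{I_j}$, $0\le j\le a$, increased by $j\nu_p(k)$.
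\item If $p\nmid k$, the $p$-exponents of $C_{(\al)}$ are those of the $C_{I_j}$, $0\le j\le a$, increased by $\nu_p(j!)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $I=\{\mu\mid\mu<\al\}$ consists of the partitions $(k^j)\cup\la$ with $\la\in I_j$. By Lemma~\ref{lem:y} we have $L_{I,R}=\bigoplus_jy_k^jL_{I_j,R}$. If $p^2\nmid k$, then $p^{\nu_p(k)}y_k$ is $w_k$ or $w_k-w_{k/p}^p$. As $I$ is closed, unitriangularity gives $\Pi_{I,R}=\bigoplus_j(p^{\nu_p(k)}y_k)^j\Pi_{I_j,R}$. This proves (1). If $p\nmid k$, then $y_k=w_k$, the decomposition is orthogonal, and the form on the $j$-th summand is that of $L_{I_j,R}$ multiplied by $k^jj!$. This proves (2).
\end{proof}

Parts divisible by $p^2$ interact with each other. Let $Q$ be the set of partitions of $n$ with no part divisible by $p^3$. To $\mu\in Q$ we attach a word in the signs $+$ and $-$. Let $k$ run in decreasing order through the numbers with $\nu_p(k)=2$. For each $k$ write a group of
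$$\fl{m_{k/p}(\mu)/p}\text{ signs }-\,,\quad\text{followed by}\quad m_k(\mu)\text{ signs }+\,.$$
Here a sign $+$ stands for a part $k$, and a sign $-$ stands for $p$ parts $k/p$. Match the signs like brackets, with $+$ opening and $-$ closing. This is the bracketing of Greene and Kleitman \cite{GK}, also familiar as the signature rule for crystals. The unmatched signs form a word $-\cdots-+\cdots+$.

The leftmost unmatched $+$ is the first $+$ of its group, since otherwise the preceding $+$ would be matched across it. Splitting the corresponding part $k$ into $p$ parts $k/p$ therefore just turns this sign into $-$, and the matching is unchanged. Symmetrically, the rightmost unmatched $-$ is the last $-$ of its group, and merging its $p$ parts is the inverse operation. So $Q$ is a disjoint union of \emph{strings}
$$\mu^0<\mu^1<\dots<\mu^l,$$
in which $\mu^i$ has $i$ unmatched signs $+$ and $l-i$ unmatched signs $-$.

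\begin{theorem}\label{thm:strings}
Let $I$ be an initial segment of $Q$ in the lexicographic order, for example $I=\{\mu\mid\mu<\al\}$ with $\al_1<p^3$. Then the $p$-exponents of $X_I$ are obtained as follows: each string which meets $I$ in $\mu^0,\dots,\mu^c$ contributes the numbers
$$\nu_p(a_{\mu^i})+(p-1)(2i-c),\qquad 0\le i\le c.$$
\end{theorem}

\begin{proof}
For a given string put $E_i=\nu_p(a_{\mu^i})-i$. Then $E_i=E_0-(p-1)i$, and the numbers in the theorem are $E_c+pi$.

We first treat $I=Q$. For $\nu_p(k)=2$ put $\bar y_k=g_{k/p,1}$, so that $\bar y_k=y_{k/p}^p+py_k$. Apply Lemma~\ref{lem:free} with $r=2$ for all $d$. Its basis monomials are
$$w_d^{\beta}\,w_{dp}^{\beta'}\,w_{dp^2}^{N_0}\cdot y_{dp}^{\beta''}\,\bar y_{dp^2}^{N_1}\cdot y_{dp^2}^{N_2}\qquad(0\le\beta,\beta',\beta''<p),$$
with exponents $\beta''+N_1+(p+1)N_2$. Label such a monomial by the multiplicities $m_d=\beta+p\beta'+p^2N_0$, $m_{dp}=\beta''+pN_1$ and $m_{dp^2}=N_2$. Then $\mu\in Q$ labels the $p$-exponent
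$$\rho+\#\{\text{signs }-\}+(p+1)\,\#\{\text{signs }+\},$$
where $\rho$ counts the parts of $\mu$ of valuation $1$ which do not belong to a sign. For $\mu^i$ in a string $\mu^0,\dots,\mu^l$ with $\pi$ matched pairs, this is $\rho+(p+2)\pi+l+pi$. Since $E_0=\rho+(p+2)\pi+pl$, it equals $E_l+pi$. So the theorem holds for $I=Q$.

Now let the \emph{leading term} of a symmetric function be the term with lexicographically largest index in its expansion into power sums. Leading terms are multiplicative. For $s\ge0$ and $\mu\in Q$, let $\delta_\mu(s)$ be the largest $\delta$ such that $p^{-\delta}w_\mu$ is the leading term of an element of $L_{Q,R}\cap p^{-s}\Pi_{Q,R}$. For an initial segment $I$, we compute the length of the module $(L_{I,R}\cap p^{-s}\Pi_{I,R})/\Pi_{I,R}$ from a triangular basis and from the Smith normal form. This gives
\begin{equation}\label{eq:length}
\sum_{\mu\in I}\delta_\mu(s)=\sum_\eps\min(s,\eps),
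\end{equation}
where $\eps$ runs through the $p$-exponents of $X_I$.

To bound $\delta_\mu(s)$ from below, say that $f\in\Lambda$ has \emph{type} $(\la;\delta,s)$ if its leading term is $p^{-\delta}w_\la$ and $p^sf\in\Z[w_1,w_2,\dots]$. By (G1) and (G2), $y_k$ has type $((k);0,0)$, $((k);1,1)$ or $((k);2,p+1)$ according as $\nu_p(k)$ is $0$, $1$ or $2$. The element $\bar y_k$ has type $((k);1,1)$. A matched pair consists of a sign $+$ in a group $k$ and a sign $-$ in a group $k'<k$. To it we attach
$$\Delta=y_k\bar y_{k'}-\bar y_ky_{k'}=y_k\,y_{k'/p}^p-y_{k/p}^p\,y_{k'}.$$
The first expression shows that $p^{p+2}\Delta$ is integral in the power sums. The second gives the leading term, since its last summand involves only power sums of degree less than $k$. So $\Delta$ has type $((k,(k'/p)^p);\,p+2,\,p+2)$.

Let $0\le j\le i$. Multiply the elements $\Delta$ for the matched pairs of $\mu^i$, the elements $y_k$ for $j$ of its unmatched signs $+$, the elements $\bar y_k$ for the other $i-j$ such signs, and the elements $y_k$ for all remaining parts $k$. The product lies in $L_Q$ and has type $(\mu^i;\,E_i+j,\,E_i+pj)$. For $s<E_i$ we use $p^{E_i-s}$ times the product with $j=0$. Hence
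\begin{equation}\label{eq:lower}
\delta_{\mu^i}(s)\ \ge\ \delta'_{\mu^i}(s):=\min(s,E_i)+\#\{1\le j\le i\mid E_i+pj\le s\}.
\end{equation}
Since $E_{c-1}+p(j-1)=E_c+pj-1$, induction on $c$ gives
\begin{equation}\label{eq:string}
\sum_{i=0}^c\delta'_{\mu^i}(s)=\sum_{i=0}^c\min(s,E_c+pi).
\end{equation}
By \eqref{eq:length}, \eqref{eq:string} and the case $I=Q$, the two sides of \eqref{eq:lower} have the same sum over $Q$. So \eqref{eq:lower} is always an equality. For any initial segment $I$, equations \eqref{eq:length} and \eqref{eq:string} now show that the true exponents and the asserted ones have the same sums $\sum\min(s,\eps)$ for all $s$. As they are equal in number, they coincide.
\end{proof}

\begin{example}
For $p=2$ and $\al=(4,4)$, the strings with two members below $\al$ start at $(2^2,1^4)$, $(2^3,1^2)$, $(2^4)$ and $(3,2^2,1)$. They contribute $1,3$; $2,4$; $3,5$; and $1,3$. The other six partitions contribute $0,0,0,1,1,1$, in agreement with Example~\ref{ex:44}.
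\end{example}

Repeated use of Lemma~\ref{lem:peel}, together with Corollary~\ref{cor:main}(1) and Theorems~\ref{thm:cartan} and~\ref{thm:strings}, gives the following.

\begin{cor}
Let $\al\in P(n)$. The rules above determine the $p$-exponents of $X_{(\al)}$ for every prime $p$ such that no part $k\ge p^3$ of $\al$ is divisible by $p^2$. In particular they determine $\S(X_{(\al)})$ if each part of $\al$ is squarefree or equal to $4$. They determine the $p$-exponents of $C_{(\al)}$ for every prime $p$ dividing no part of $\al$.
\end{cor}

For the remaining primes, Corollary~\ref{cor:main}(2) settles $X_{(\al)}$ when $\al=(k^a,1^{n-ka})$, and Theorem~\ref{thm:cartan} settles $C_{(\al)}$ when $\al=(k,1^{n-k})$. We do not have a formula covering all $\al$ and all $p$.

\section{Applications to regular and singular character tables}\label{sec:regular}

Let $\ell\ge2$ and $S=\{i\mid\ell\nmid i\}$. A partition is $\ell$-regular if no part occurs $\ell$ or more times, and $\ell$-singular otherwise. The characters labelled by $\ell$-regular partitions form a basic set on $P(n,S)$ \cite[Proposition 4.2]{KOR}. Those labelled by $\ell$-singular partitions form a basic set on the complement \cite[Corollary 5.2]{BO}. Let $X_n^{\mathrm{reg}}$ and $X_n^{\mathrm{sing}}$ be the two resulting submatrices of the character table. Corollary~\ref{cor:main}(1) and Theorem~\ref{thm:closed} refine Olsson's determinant formulae \cite{O} as follows.

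\begin{cor}
For every $\ell\ge2$ we have
\begin{align*}
\S(X_n^{\mathrm{reg}})&=\S\Bigl(\prod_p\ \prod_{i,j\ge1,\ \ell\nmid ip^j}p^{\fl{m_i(\mu)/p^j}};\ \mu\in P(n,S)\Bigr),\\
\S(X_n^{\mathrm{sing}})&=\S\bigl(b_\mu;\ \mu\in P(n)\setminus P(n,S)\bigr).
\end{align*}
\end{cor}

The first formula answers the question raised after Theorem 12 of \cite{BOS}. If $p\nmid\ell$ and $i\in S$, then $ip^j\in S$ for all $j$. So for such primes the $p$-exponents of $X_n^{\mathrm{reg}}$ are the numbers $\nu_p(b_\mu)$, which confirms the partial statement proposed there.

\section{On $k$-Schur functions}\label{sec:kSchur}

Let $S=\{1,\dots,k\}$ and $P^{(k)}=P(n,S)$. The only property of the $k$-Schur functions $s^{(k)}_\la$, $\la\in P^{(k)}$, that we need is the unitriangularity \cite[(6), (7)]{LM}: the difference $s^{(k)}_\la-h_\la$ is an integral combination of those $h_\mu$ for which $\mu\in P^{(k)}$ strictly dominates $\la$.

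As in \cite[Section 6]{BO}, let $\X^{(k)}$ be the matrix expressing the $w_\mu$, $\mu\in P^{(k)}$, in the $k$-Schur functions, and let $\tilde\X^{(k)}=(\langle s^{(k)}_\la,w_\mu\rangle)_{\la,\mu\in P^{(k)}}$. For $\al\in P^{(k)}$, let $(\tilde\X^{(k)})^{(\al)}$ be the submatrix with $\la,\mu\ge\al$. Part (2) below was observed in \cite{BO} from numerical data; the case $\al=(1^n)$ is the whole matrix.

\begin{theorem}
\begin{enumerate}
\item We have $\S(\X^{(k)})=\S(\theta_S(\mu);\mu\in P^{(k)})$. The Gram matrix of the $k$-Schur functions of degree $n$ has Smith normal form $\S(\kappa_S(\mu);\mu\in P^{(k)})$.
\item For all $\al\in P^{(k)}$ we have
$$\S\bigl((\tilde\X^{(k)})^{(\al)}\bigr)=\S(b_\la;\ \la\in P^{(k)},\ \la\ge\al).$$
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The $k$-Schur functions form a basis of the degree $n$ part of $\Z[h_1,\dots,h_k]=\Z[x_1,\dots,x_k]$. By Theorem~\ref{thm:closed} this lattice is $L_{P^{(k)}}$. Now apply Lemma~\ref{lem:lattice}, Corollary~\ref{cor:main}(1) and Theorem~\ref{thm:cartan}.

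(2) The lexicographic order refines the dominance order. So unimodular row operations turn $(\tilde\X^{(k)})^{(\al)}$ into the matrix $(h_\la(\mu))$ on the same index set. This matrix is triangular with diagonal entries $b_\la$, and by Lemma~\ref{lem:div} its row $\la$ is divisible by $b_\la$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} C. Bessenrodt and D. Hill, Cartan invariants of symmetric groups and Iwahori--Hecke algebras, \emph{J. London Math. Soc. (2)} 81 (2010); arXiv:0809.4457.

\bibitem{BO} C. Bessenrodt and J. B. Olsson, Submatrices of character tables and basic sets, \emph{J. Combin. Theory Ser. A} 119 (2012); arXiv:1110.0818.

\bibitem{BOS} C. Bessenrodt, J. B. Olsson and R. P. Stanley, Properties of some character tables related to the symmetric groups, \emph{J. Algebraic Combin.} 21 (2005), 163--177.

\bibitem{C} A. Conca, Straightening law and powers of determinantal ideals of Hankel matrices, \emph{Adv. Math.} 138 (1998).

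\bibitem{E} A. Evseev, Generalised Cartan invariants of symmetric groups, \emph{Trans. Amer. Math. Soc.} 367 (2015); arXiv:1210.2679.

\bibitem{G} B. Gordon, A combinatorial generalization of the Rogers--Ramanujan identities, \emph{Amer. J. Math.} 83 (1961).

\bibitem{GK} C. Greene and D. J. Kleitman, Strong versions of Sperner's theorem, \emph{J. Combin. Theory Ser. A} 20 (1976).

\bibitem{H} M. Hazewinkel, Witt vectors. Part 1, arXiv:0804.3888.

\bibitem{J} A. Joyal, $\delta$-anneaux et vecteurs de Witt, \emph{C. R. Math. Rep. Acad. Sci. Canada} 7 (1985).

\bibitem{KOR} B. K\"ulshammer, J. B. Olsson and G. R. Robinson, Generalized blocks for symmetric groups, \emph{Invent. Math.} 151 (2003).

\bibitem{LM} L. Lapointe and J. Morse, A $k$-tableau characterization of $k$-Schur functions, \emph{Adv. Math.} 213 (2007); arXiv:math/0505519.

\bibitem{LY} L. Luo and S. Yu, Submatrices of character tables and centers of ordinary and queer $q$-Schur superalgebras, arXiv:2611.20015.

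\bibitem{M} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{O} J. B. Olsson, Regular character tables of symmetric groups, \emph{Electron. J. Combin.} 10 (2003), N3.

\bibitem{TM} D. Takahashi and J. Matsukidaira, Box and ball system with a carrier and ultradiscrete modified KdV equation, \emph{J. Phys. A} 30 (1997).

\end{thebibliography}

\end{document}
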